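# A PTAS for the Euclidean buy-at-bulk problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study buy-at-bulk network design in the plane. The input consists of $n$ sources and sinks, which must be joined by straight links, with Steiner points allowed. A link that carries $x$ units of flow costs $f(x)$ per unit of length, where $f$ is nondecreasing and subadditive. The problem goes back to Gilbert (1967) and is NP-hard. Czumaj, Czyzowicz, Gąsieniec, Jansson, Lingas, and Żyliński gave a QPTAS for polynomially bounded total demand. To our knowledge, no PTAS was known, even for one sink and unit demands.

We give a deterministic PTAS for polynomially bounded total demand, for every such $f$ and any number of sources and sinks. It extends to a constant number of commodities. We also obtain PTASs for arbitrary demands in two classical cases: (i) one sink and any concave $f$, and (ii) branched transport, where $f(x)=x^\alpha$ and there are many sources and sinks.

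## 1 Introduction

Buy-at-bulk problems model network design with economies of scale. We are given $n$ *terminals* in the plane, with rational coordinates. Each terminal $p$ has an interval $I_p$ of integers, its admissible net supplies. Let $D=\sum_p\max(0,\max I_p)$. We are also given a nondecreasing function $f:\mathbb N_0\to\mathbb R_{\ge0}$ with $f(0)=0$ and $f(x+y)\le f(x)+f(y)$.

A *network* $F$ is a finite list of directed segments $e$, called *links*, with integer flows $x_e$. Its cost is $c(F)=\sum_e|e|\,f(|x_e|)$. Its *divergence* at a point is the flow of the links that start there minus the flow of the links that end there. The network is *feasible* if its divergence lies in $I_p$ at each terminal $p$ and is zero elsewhere. The *Euclidean buy-at-bulk problem* asks for a cheapest feasible network. We write OPT for the infimum of the costs.

There are three standard choices of $f$.

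- In the *cable model* of Salman, Cheriyan, Ravi, and Subramanian [SCRS01], $f(x)$ is the cost of a cheapest multiset of cables with total capacity at least $x$.
- Concave functions were studied by Gilbert [Gil67]. They include rent-or-buy costs and the NP-hard Euclidean Steiner tree problem [GGJ77].
- The case $f(x)=x^\alpha$ is known as *branched transport*, or the *Gilbert–Steiner problem* [Xia03, BCM09].

Arora [Aro98] and Mitchell [Mit99] gave PTASs for Euclidean Steiner tree. Their proofs reduce the number of crossings on each cut of a recursive dissection to a constant. This step is not available here, because merging many links can produce a link that is as expensive as all of them together. Czumaj et al. [CCG+11] obtained a QPTAS for the cable model with polynomially bounded $D$. The obstacle to polynomial time is that a cut has $\Theta(\log n)$ portals, and the flow through each of them takes $\Theta(\log n)$ bits to record.

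### 1.1 Our results

We compute a $(1+\varepsilon)$-approximation in time $(nD)^{O_\varepsilon(1)}$ times a polynomial in the input length (Theorem 6). This is a PTAS when $D$ is polynomially bounded, and it violates no cable capacity. We remove the restriction on $D$ for a single sink with concave costs (Theorem 12) and for branched transport (Theorem 13). General subadditive costs with exponentially large demands are not covered, and neither are higher dimensions.

A related idea appears in the PTAS of Khan, Subramanian, and Wiese [KSW21] for stabbing rectangles. They make an optimal solution *well-aligned* with a hierarchical grid, a constant number of levels below the level of each segment. Their dynamic program (DP) can then forget most of its guesses, which turns a QPTAS into a PTAS.

We treat the flow across a cut in a similar spirit. The grid $\log(1/\varepsilon)$ levels further down divides the cut into $O(1/\varepsilon)$ *blocks*, and the DP remembers just one exact flow value per block. The rest of the flow in a block is repacked into $O(\log(nD))$ equal packets, whose positions take $O(\log(nD))$ bits in total.

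Repacking has a price, since small remainders must travel along the cut and small flows are expensive per unit. We write the cost, up to a factor 2, as a nonnegative combination of the functions $\min(x,t)$, as Goel and Estrin do [GE05]. For each $t$ there are two cases. Either the function is linear on all crossings of the block, and the remainders are cheap. Or the block has a crossing of size at least $t$, and every crossing pays only for the way to the next such crossing. The repacking does not depend on $t$. Charging a crossing by its distance to the next one is an idea of Kisfaludi-Bak, Nederlof, and Węgrzycki [KNW25].

For a single sink and large demands, the DP stores prices instead of flows. We align the solution so that prices change slowly inside each block. They can then be encoded like the distances in the $k$-median scheme of Arora, Raghavan, and Rao [ARR98].

### 1.2 Further related work

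In general graphs, single-sink buy-at-bulk has constant-factor approximations [GMM09, GR10], and the multicommodity problem can be approximated through tree embeddings [AA97]. For branched transport, heuristic solvers are available [LFH22]. Friggstad, Grandoni, Mousavi, Ren, and Salavatipour [FGM+26] recently obtained a PTAS for Euclidean capacitated vehicle routing. That problem concerns tours rather than flows, and we do not use their result.

## 2 Dynamic program

We assume that $\varepsilon$ is small and that $\kappa=1/\varepsilon$ is a power of two. It suffices to obtain the ratio $1+O(\varepsilon)$. Irrational lengths and values of $f$ are replaced in the computation by rational $(1+\varepsilon)$-approximations.

By subadditivity, merging overlapping links does not increase the cost. Cancelling directed cycles does not increase it either, and afterwards no link of a feasible network carries more than $D$. In this section we may therefore replace $f(x)$ by $f(\min(x,D))$. The case $f(1)=0$ is trivial, so we scale to $f(1)=1$. Then
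$$1\le f(x)\le D\qquad\text{for all }x\ge1 .$$

### 2.1 Preprocessing step

If $f$ is not concave, an optimal network can contain cycles, so we first bound the number of links. We use the cone construction from geometric measure theory. We also use the Besicovitch covering theorem [Mat95, Theorem 2.7]: there is an absolute constant $C$ such that, if each point of a bounded planar set is the center of a given closed disk, then the set is covered by $C$ families, each consisting of pairwise disjoint given disks.

**Lemma 1.** *There is a feasible network of cost $(1+O(\varepsilon))\mathrm{OPT}$ with at most $N=(nD)^{O_\varepsilon(1)}$ links, each carrying at most $D$. If $f$ is concave, there is such a network that is a forest with at most $N=2n$ links in the convex hull of the terminals.*

*Proof.* Start with a feasible network of cost $c_0\le(1+\varepsilon)\mathrm{OPT}$.

Suppose that $f$ is concave. The cost is concave in the amount of flow pushed around a cycle, as long as no flow changes sign. Hence we can remove all cycles at no cost. Then straighten the Steiner points of degree two and project all nodes onto the convex hull.

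For general $f$, call the points of nonzero divergence the *ends* of a network. We claim the following for an absolute constant $\beta>0$.

> Let $B$ have cost $c$ and at most $s\ge2$ ends. Then there are networks $A,B'$ such that $A+B'$ has the divergence of $B$, $c(B')\le(1-\beta)c$, $c(A)\le(1+\varepsilon)(c-c(B'))$, and $A$ has $(sD)^{O(\kappa)}$ links.

We may assume that the links of $B$ meet only at endpoints, that they have nonzero flows, and that each component contains an end. Put $r_1=c/(100sD)$. Let $Z$ be the union of the closed axis-parallel squares of side $2r_1$ centered at the ends.

Suppose that the part of $B$ in $Z$ costs at least $c/2$. The divergence of this part is supported on the sides and diagonals of the squares, and it sums to zero in each component of $Z$. Within a component, these sides and diagonals are connected. We can therefore replace the part by a flow along them, at cost at most $14sr_1D<c/4$. This proves the claim with $A$ empty.

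Otherwise, consider a point $z$ of $B$ outside $Z$. Let $\phi(r)$ be the cost of $B$ in the disk of radius $r$ around $z$. For $r\le r_1$ this disk contains no end, so $\phi(r)\ge r$. Put $r_0=r_1(200sD)^{-\kappa}$. If $r\phi'(r)>(1+\varepsilon)\phi(r)$ held for almost all $r\in[r_0,r_1]$, we would get
$$\phi(r_1)\ge r_0\,(r_1/r_0)^{1+\varepsilon}=2c ,$$
which is impossible. So $r\phi'(r)\le(1+\varepsilon)\phi(r)$ for some $r\in[r_0,r_1]$ whose circle contains no node and is tangent to no link.

Let $w$ be the sum of $f(|x_e|)$ over the crossings of this circle. Then $w\le\phi'(r)$. Replace the part of $B$ in the disk by one link between each crossing and $z$. This preserves the divergence and costs $rw\le(1+\varepsilon)\phi(r)$. It uses at most $w\le2\phi(r)/r_0$ links.

By the covering theorem, some pairwise disjoint disks of this kind contain cost at least $c/(2C)$. Let $A$ consist of their new links, and let $B'$ be the part of $B$ outside them. Then $A$ has at most $2c/r_0$ links, and the claim follows.

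Apply the claim $O(\log\kappa)$ times, each time to the previous $B'$. The networks $A$ cost at most $(1+\varepsilon)c_0$ in total and have $(nD)^{O_\varepsilon(1)}$ links. The remainder $B$ has cost at most $\varepsilon c_0$ and $s=(nD)^{O_\varepsilon(1)}$ ends.

Lay a grid of spacing $\rho=\varepsilon c_0/(sD)$ over $B$. For some shift, the sum of $f(|x_e|)$ over the crossings with grid lines is at most $2c(B)/\rho\le2sD$. Replace $B$ by one link per crossing, joining the centers of the two adjacent squares, and one link from each end to the center of its square. This takes $O(sD)$ links and costs $O(\varepsilon)c_0$. Finally, cancel directed cycles. ∎

We take $N\ge n$. Next we move to the unit grid. On each side of a unit square we place $\kappa$ *ports*, at distances $(i-\frac12)\varepsilon$ from a corner for $i=1,\dots,\kappa$. The *nodes* of the square are its ports, its corners, and its center. Each square has its own edge between any two of its nodes. A *grid flow* is a network on these edges. The *crossing* at a port is the net flow that passes there from one adjacent square into the other.

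**Lemma 2.** *At an additional cost of $O(\varepsilon)\mathrm{OPT}$, the problem reduces to independent instances with the following properties.*

1. *The terminals are centers of distinct unit squares in $[0,L]^2$, where $L=\Theta(nND/\varepsilon)$ is a power of two.*
2. *There is a feasible grid flow $F^*$ that uses no corner and no boundary point of $[0,L]^2$, and whose flows and crossings have absolute value at most $ND$.*
3. *Let $W$ be the sum of $f(|x|)$ over all crossings $x$ of $F^*$. Summed over the instances, $c(F^*)\le(1+O(\varepsilon))\mathrm{OPT}$ and $W=O(\mathrm{OPT})$.*

*Proof.* Unless the empty network is feasible, OPT lies between the smallest distance of two terminals and $D$ times the largest one. So we can guess $\Lambda\in[\mathrm{OPT},2\,\mathrm{OPT}]$. The network of Lemma 1 has length at most $2\Lambda$. Join terminals at distance at most $2\Lambda$, and let the connected components be the instances. Each of them, with its part of the network, lies in a square of side $O(n\Lambda)$.

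Take $\varepsilon\Lambda/(ND)$ as the unit of length, and move every terminal and every node to the center of its unit square. Terminals that coincide are merged by adding their intervals. The cost grows by $O(\varepsilon)\Lambda$. Reconnecting the original terminals to a solution also costs $O(\varepsilon)\Lambda$.

A link $e$ now crosses at most $\sqrt2|e|$ grid lines, which gives the bound on $W$. Bend $e$ so that it crosses each line at a nearest port, treating a passage through a corner as two crossings. Each bend adds at most $\varepsilon$ to its length. A link uses each port and each edge at most once, which gives property 2. ∎

### 2.2 Description of the dynamic program

Translate the instance by $(a,a)$, where $a\in\{0,\dots,L-1\}$. We try all values of $a$. As in [Aro98], we dissect the root *box* $[0,2L]^2$ recursively. A square is halved by a vertical *cut*, and each half is halved by a horizontal cut. We continue until all boxes are unit squares.

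An inner grid line has *scale* $\ell$ if its coordinate is an odd multiple of the power of two $\ell$. It consists of cuts of length $\ell$ or $2\ell$. We divide the ports of each such cut into at most $2\kappa$ *blocks* of $\ell$ consecutive ports.

Let $m$ be the smallest power of two with $m\ge1+\log_2L$. We divide each block into at most $m$ *groups* of $h=\max(1,\ell/m)$ consecutive ports. The first port of a group is its *portal*.

Fix an inner grid line of $[0,L]^2$ and choose $a$ uniformly at random. The scale $\ell$ of the translated line satisfies
$$\Pr[\ell\ge d]\le 1/d\quad(d\ge1),\qquad \mathbb E[\ell]\le m,\qquad \mathbb E[h]\le2. \tag{1}$$

Put $U=5LND$. An integer vector indexed by the ports of a block is *well-aligned* if it has one exceptional entry in $[-U,U]$ and, for some integer $q\in[1,U]$, the other entries satisfy three conditions:

- they vanish outside the portals;
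- they are multiples of $q$;
- their absolute values sum to at most $2mq$.

The DP has a cell $\mathrm{DP}(Q,\mu)$ for each box $Q$ and each integer function $\mu$ on the nodes with the following properties.

- For each block that meets a side of $Q$, the function $\mu$ agrees on that side with a well-aligned vector.
- At the four corners of $Q$, its values lie in $[-U,U]$.
- At all other nodes it is zero.

The cell stores a grid flow in the squares of $Q$. Its divergence lies in $I_p$ at each terminal $p\in Q$ and equals $\mu$ at every other node.

If $Q$ is a unit square, we try all flows in $[-U,U]$ on its $O(\kappa^2)$ edges and store a cheapest valid one. Otherwise, let $Q_1,Q_2$ be the halves of $Q$. We try all pairs of cells $\mathrm{DP}(Q_1,\mu_1)$ and $\mathrm{DP}(Q_2,\mu_2)$ with $\mu_1+\mu_2=\mu$, and we store a cheapest sum of their flows. A cell with no candidate has infinite cost. The output is the flow of the root box with $\mu=0$.

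**Lemma 3.** *The DP runs in time $L^{O(\kappa^2)}$, and any flow it outputs is feasible.*

*Proof.* Feasibility holds because divergences add. There are at most $2^m\binom{3m}{m}\le16^m=L^{O(1)}$ integer vectors of length $m$ whose absolute values sum to at most $2m$. Hence a block has $L^{O(1)}$ well-aligned vectors. Each side of a box lies in one cut or on the boundary of the root, so the sides meet at most $8\kappa$ blocks. This gives $L^{O(\kappa)}$ cells. A unit square takes time $L^{O(\kappa^2)}$. ∎

### 2.3 Definition of a well-aligned solution

We modify $F^*$ separately in each block. Number the ports of the block $1,\dots,\ell$, and let $x_i$ be the crossing at port $i$ from the first side of the cut to the second. Put
$$X=\sum_i|x_i|,\qquad T=\sum_ix_i .$$
If $X=0$ there is nothing to do. Otherwise let $q=\lceil X/m\rceil$, and let $k$ be a port that maximizes $|x_k|$. For an integer $s$, let $[s]$ be $s$ rounded towards zero to a multiple of $q$. Then
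$$|s-[s]|\le\min(|s|,X/m).$$

Let $\mathrm{pre}(i)$ be the sum of the crossings in the groups before the group of $i$, and let $\mathrm{suf}(i)$ be the sum in the groups after it. Define $Y_0=0$ and
$$Y_i=\begin{cases}[\mathrm{pre}(i)]&\text{if }1\le i<k,\\ T-[\mathrm{suf}(i)]&\text{if }k\le i\le\ell.\end{cases}$$
The new crossings and the *remainders* are
$$y_i=Y_i-Y_{i-1},\qquad z_i=x_1+\dots+x_i-Y_i .$$
Note that $z_0=z_\ell=0$. If $G_i$ denotes the sum of $|x_j|$ over the group of $i$, then
$$|z_i|\le G_i+\begin{cases}\min\bigl(X/m,\ \sum_{j\le i}|x_j|\bigr)&\text{if }i<k,\\[2pt] \min\bigl(X/m,\ \sum_{j>i}|x_j|\bigr)&\text{if }i\ge k.\end{cases}\tag{2}$$

For $1\le i<\ell$, send $z_i$ units along the cut from port $i$ to port $i+1$, using edges of the squares on the first side. Send $-z_i$ units in the same way on the second side. If a corner lies between the two ports, the flow passes through it. Let $F$ be $F^*$ plus these flows for all blocks. The divergences of the added flows cancel, so $F$ is feasible.

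**Lemma 4.** *The DP outputs a flow of cost at most $c(F)$.*

*Proof.* For a box $Q$, let $F_Q$ be the part of $F$ in the squares of $Q$. Let $\mu_Q$ be its divergence on the boundary of $Q$. We check that $\mathrm{DP}(Q,\mu_Q)$ is a cell.

First, the vector $y$ of each block is well-aligned, with exceptional entry $y_k$. Indeed, $|y_k|\le3X\le U$. For $i\ne k$, the entry $y_i$ is a multiple of $q$ and vanishes unless $i$ is a portal. At a portal, $|y_i|$ is at most $q$ plus the sum of $|x_j|$ over one group. This is the preceding group if $i<k$ and the group of $i$ if $i>k$, so no group occurs twice. Hence
$$\sum_{i\ne k}|y_i|\le mq+X\le2mq .$$

Now consider a port $i$ on a side of $Q$. If $Q$ lies on the first side of the cut, then $\mu_Q(i)=-x_i+z_i-z_{i-1}=-y_i$. On the second side the value is $y_i$.

Next consider a corner of a unit square in the interior of a side of $Q$. The remainder along that side passes through it. On the perpendicular line a cut ends there, so no remainder on that line reaches it. Thus $\mu_Q$ vanishes there.

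Finally, $|z_i|\le2X$. So the values at the four corners of $Q$, and all edge flows of $F$, lie in $[-U,U]$.

We have $\mu_Q=\mu_{Q_1}+\mu_{Q_2}$ for the halves of $Q$, and $\mu_Q=0$ for the root. By induction, the flow stored in $\mathrm{DP}(Q,\mu_Q)$ costs at most $c(F_Q)$. ∎

### 2.4 Analysis of the well-aligned solution

It remains to show that the remainders are cheap for a suitable translation.

**Lemma 5.** *There is a value of $a$ for which $c(F)\le c(F^*)+20\varepsilon W$.*

*Proof.* Each remainder travels the distance $\varepsilon$ on each side of its cut. By subadditivity,
$$c(F)\le c(F^*)+2\varepsilon\sum f(|z_i|),\tag{3}$$
where the sum ranges over all ports.

Let $g$ be the least concave majorant of $f$. For $x\ge1$ and all $y$ we have $f(y)\le\lceil y/x\rceil f(x)\le(1+y/x)f(x)$. The right-hand side is linear in $y$, so it also bounds $g(y)$. Setting $y=x$ gives $f\le g\le2f$. The function $g$ is concave and nondecreasing, vanishes at $0$, and is constant beyond $D$. Therefore, on the integers,
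$$g(x)=\sum_{t=1}^D\lambda_t\min(x,t)\qquad\text{with all }\lambda_t\ge0 .$$

Fix $t$ and a grid line of the instance. Put $w_j=\min(|x_j|,t)$, and call port $j$ *big* if $|x_j|\ge t$. Let $d_j^+$ be the number of steps from $j$ to the first big port strictly after it on the whole line, or $\infty$ if there is none. Define $d_j^-$ in the same way in the other direction. These numbers do not depend on $a$. Write $\langle d\rangle=d$ if $d\le\ell$, and $\langle d\rangle=0$ otherwise. We claim that every block satisfies
$$\sum_i\min(|z_i|,t)\le\sum_jw_j\Bigl(h+\frac\ell m+\langle d_j^+\rangle+\langle d_j^-\rangle\Bigr).\tag{4}$$

Since $\min(\cdot,t)$ is subadditive, we can treat the two terms of (2) separately. The terms $G_i$ contribute at most $h\sum_jw_j$. For the second terms there are two cases.

*The block has no big port.* Then $X=\sum_jw_j$, so the second terms contribute at most $(\ell/m)\sum_jw_j$.

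*The block has a big port.* Then $k$ is big. For $i<k$ we have
$$\min\Bigl(\sum_{j\le i}|x_j|,\ t\Bigr)\le\sum_{j:\ j\le i<j+d_j^+}w_j ,$$
where $j$ ranges over the block. To see this, suppose first that some port $j\le i$ is big. The last such port contributes $t$ to the right-hand side. If there is none, then every $j\le i$ contributes $|x_j|$.

Now sum over $i<k$. A port $j<k$ is counted at most $d_j^+$ times, and $d_j^+\le k-j\le\ell$. The total is thus at most $\sum_jw_j\langle d_j^+\rangle$. Symmetrically, the indices $i\ge k$ contribute at most $\sum_jw_j\langle d_j^-\rangle$. This proves (4).

By (1), we have $\mathbb E\langle d\rangle\le1$ for every fixed $d$. So the factor of $w_j$ in (4) has expectation at most $5$. Sum over all blocks and lines, and then over $t$ with the weights $\lambda_t$. This gives
$$\mathbb E\sum f(|z_i|)\le\mathbb E\sum g(|z_i|)\le5\sum g(|x_j|)\le10W .$$
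Together with (3), this proves the lemma. ∎

**Theorem 6.** *There is a deterministic $(1+\varepsilon)$-approximation algorithm for the Euclidean buy-at-bulk problem that runs in time $(nD)^{O_\varepsilon(1)}$ times a polynomial in the input length. For concave $f$, the first factor is $(nD/\varepsilon)^{O(1/\varepsilon^2)}$.*

*Proof.* Run the DP for every $a$ on each instance of Lemma 2, and keep the best flow for each instance. Lemmas 2, 4 and 5 bound the total cost by $(1+O(\varepsilon))\mathrm{OPT}$. Lemmas 1, 2 and 3 bound the running time. ∎

In the cable model, $f$ is nondecreasing and subadditive, and a knapsack DP computes $f(1),\dots,f(D)$. With integer capacities and demands, allowing fractional flows does not lower the optimum. A sink that accepts any amount has $I_p=[-D,0]$.

**Corollary 7.** *The cable model with splittable flow, polynomially bounded total demand, and any number of sinks admits a PTAS.*

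We can also prescribe which sources send to which sinks. With $r$ commodities, each terminal has one interval per commodity. A link carries a vector $x\in\mathbb Z^r$ and costs $f(\|x\|_1)$ per unit of length. Here $D$ is the total over all commodities.

**Corollary 8.** *For every fixed $r$, the problem with $r$ commodities and polynomially bounded $D$ admits a PTAS.*

*Proof.* The general case of Lemma 1, and Lemma 2, hold for vector flows with the same proofs, if cycles are cancelled separately for each commodity. The DP keeps one function $\mu$ per commodity. Apply the construction of Section 2.3 to each coordinate. Since $f(\|z\|_1)\le\sum_{s\le r}f(|z^{(s)}|)$, the proof of Lemma 5 bounds the expected additional cost by $20r\varepsilon W$. ∎

## 3 Large demands

From now on $f$ is concave, and each terminal has a prescribed supply $b(p)$, given in binary. We first make the coordinates polynomially bounded. Then we give a DP for a single sink that does not store any flow values.

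### 3.1 Bounding the coordinates

We combine the shifting technique [HM85] with the shifts by odd fractions used by Chan [Cha98].

**Lemma 9.** *At the loss of a factor $1+O(\varepsilon)$, the problem reduces to polynomially many instances with at most $n+1$ terminals each, whose coordinates are integers in $[0,R]$ for $R=(n/\varepsilon)^{O(\kappa)}$. If the input has one sink, so does each of these instances.*

*Proof.* Scale the coordinates to integers. Let $M$ be the smallest power of two with $M\ge100n/\varepsilon$. Choose $i\in\{0,\dots,\kappa-1\}$ and put $r_j=M^{i+(j-1)\kappa}$ for $j=0,\dots,J$. Here $J$ is chosen so that $r_J$ exceeds $M$ times the diameter of the input for every $i$. Let $K=M(J+1)+1$, which is odd, and choose $s\in\{0,\dots,K-1\}$. We try all pairs $(i,s)$.

Grid $j$ has spacing $r_j$ and origin $(sr_J/K,\,sr_J/K)$. For a point $u$, let $u_j$ be the lower left corner of its square in grid $j$. Let $b_j$ arise from $b$ by moving each supply from $p$ to $p_j$. Since $1/r_0$ is an integer, $b_0$ is a translate of $b$. We discard the pair $(i,s)$ unless $b_J=0$. Then
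$$b_0=\sum_{j=1}^J(b_{j-1}-b_j).$$

Our instances are the nonzero restrictions of $b_{j-1}-b_j$ to the squares of grid $j$. Each has total supply zero and, after rescaling, integer coordinates in $[0,M^\kappa]$. If $b$ has only one negative entry, so does each instance. The sum of their solutions is a solution for $b_0$.

To bound their optima, take the forest of Lemma 1 and a link $e=uv$. For each $j\ge1$, send its flow along $u_{j-1}u_j$ and $v_jv_{j-1}$ if $u_j\ne v_j$, and along $u_{j-1}v_{j-1}$ otherwise. Doing this for all links solves every instance. The total length used for $e$ is at most $|e|+O(r_j)$, where $j$ is the coarsest grid that separates $u$ from $v$. It is zero if no grid separates them.

Now choose $i$ and $s$ uniformly at random. Since $K$ is odd, the offset of grid $j$ is uniform among the multiples of $r_j/K$. So grid $j$ separates $u$ from $v$ with probability at most $2|e|/r_j+2/K$. There are three ranges of $r_j$.

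- The probability that some link $e$ is separated by a grid with $r_j>M|e|$ is at most $2n\cdot6/M<1/2$. If this does not happen, then $b_J=0$.
- A grid with $|e|/M<r_j\le M|e|$ exists with probability at most $2\varepsilon$ over $i$. Given $i$, it adds $O(|e|)$ to the length in expectation over $s$.
- A grid with $r_j\le|e|/M$ adds $O(\varepsilon)|e|$.

By Markov's inequality, for some pair $(i,s)$ the first event does not occur and the total cost is $(1+O(\varepsilon))\mathrm{OPT}$. ∎

In an instance with integer coordinates, every circle of radius less than $1$ around a terminal $p$ is crossed by at least $|b(p)|$ units of flow. Hence
$$\mathrm{OPT}\ge f(|b(p)|).\tag{5}$$

### 3.2 Computing prices for a single sink

Consider an instance from Lemma 9 with one sink and total demand $D$. Interpolate $f$ linearly between the points $\lceil(1+\varepsilon)^i\rceil$ and add $\varepsilon f(1)x/D$. This changes the values on $\{1,\dots,D\}$ by a factor $1\pm O(\varepsilon)$. So we may assume on this range that
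$$f(x)=\min_\tau(\sigma_\tau+\delta_\tau x)$$
for polynomially many *types* $\tau$, with $\sigma_\tau\ge0$ and $\delta_\tau>0$. The *class* of a type is $\lceil\log_2\delta_\tau\rceil$.

A *cable* is a segment $e$ with a type. It has installation cost $\sigma|e|$ and *toll* $\delta|e|$. It suffices to find cables that minimize the installation cost plus the sum, over the sources $p$, of $b(p)$ times the total toll of a path from $p$ to the sink. Routing along a tree of cheapest paths then gives a network of at most this cost.

Take the tree of Lemma 1, and give each link a type that is optimal for its flow. Refine the grid by the factor $n/\varepsilon$, placing the terminals at centers of unit squares, and move the Steiner points to centers. By (5), this costs $O(\varepsilon)\mathrm{OPT}$. Bend the links through ports as in Lemma 2. The tree now lies in $[0,L]^2$ for a power of two $L$ with $n/\varepsilon\le L\le(n/\varepsilon)^{O(\kappa)}$.

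A *passage* $v$ is a pair of a link and a port that it crosses. It inherits the type and the flow of the link, and
$$\sum_v(\sigma_v+\delta_vx_v)=O(\mathrm{OPT}).\tag{6}$$

**Gates.** We use the boxes, blocks, and portals of Section 2.2. Each unit square now has private copies of its nodes. At each portal, and at both ends of each cut, a *gate* joins the two copies on opposite sides of the cut. At every inner grid point, one cut passes through and two cuts end. Hence each copy belongs to at most one gate. Moreover, one can walk along either side of a cut by using the gates of the perpendicular cuts.

A gate is labeled either *closed* or *open*. An open gate has a *price*, and one of its two copies is its *owner*. The label promises that the sink can be reached from the owner for a toll of at most that price.

Put $\eta=L^{-4}$. Prices at the ends of cuts must be integer powers of $1+\eta$. The labels in a block must be *well-aligned*, which here means the following.

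- The open portals are consecutive.
- For some class $\gamma$, their prices are terms of the sequence given by $P_0=0$ and $P_{i+1}=(1+\eta)P_i+2^\gamma\varepsilon h$.
- The indices of the prices at neighboring portals differ by at most one.

All prices must lie between $\delta_{\min}/2$ and $\delta_{\max}L^{C'}$, for a sufficiently large absolute constant $C'$.

**The DP.** A cell consists of a box and labels for the gates that leave it. On each block, these labels must extend to a well-aligned labeling. For a box with two halves, we try all labelings of its cut and minimize the sum of the values of the two resulting cells.

For a unit square, we try all rooted forests of cables on its nodes. A root must be the sink, which has price $0$, or the non-owner copy of an open gate, which has the price of that gate. The price of any other node is the toll to its root plus the price of the root. The forest must contain each owner in the square, at a price not exceeding that of its gate. It must also contain the source $p$ of the square, if there is one. Its value is its installation cost, plus $b(p)$ times the price of $p$. We store a forest of minimum value.

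**Lemma 10.** *For fixed $\varepsilon$, this DP runs in polynomial time. Its cables give a solution whose cost is at most the value of the root box.*

*Proof.* Each sequence of prices has polynomially many terms in the permitted range. A block labeling is determined by its range of open portals, a class, a first price, and one of at most $6^m=L^{O(1)}$ choices of differences and owners. The gates that leave a box lie in at most $8\kappa$ blocks or at its four corners. A unit square has $O(\kappa)$ nodes, and each chooses a parent and a type. This bounds the running time.

Start at a source and follow its forest to the root. If the root is not the sink, pass to the owner of its gate and repeat. Tolls are positive, so the prices of successive gates strictly decrease. The walk therefore reaches the sink, and its toll is at most the price of the source. ∎

**Lemma 11.** *For some value of $a$, the root box has value at most $(1+O(\varepsilon))\mathrm{OPT}$.*

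*Proof.* Install the cables of the tree inside the unit squares. Order the passages along each grid line, breaking ties independently of $a$.

*Additional cables.* Consider a block that contains passages. Let $\gamma$ be their smallest class, call the passages of class $\gamma$ *main*, and fix one main passage. For each passage $v$ in the block, install cables of its type on both sides of the cut as follows.

- If $v$ is not main, join it to the next passage of smaller class in the direction of the fixed main passage.
- If $v$ is main, join it to the portal of its group, and to the next main passage of the block if there is one.

Open the portals from the group of the first main passage to the group of the last one. On both sides, they are connected by cables with $\delta\le2^\gamma$. Also open the gates at the ends of all cuts.

A cable to a portal has length at most $\varepsilon h$. Any other new cable joins $v$ to the next passage of smaller class, or of equal class, in one direction on the line. Its length is $\varepsilon d$ for one of at most three numbers $d$ that do not depend on $a$, and it is installed only if $d\le\ell$. By (1), the expected installation cost for $v$ is $O(\varepsilon)\sigma_v$.

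*Routes.* Each source follows its path in the tree. At a passage $v$, it follows the new cables through passages of decreasing class until it reaches a main passage. It goes on to the portal of that passage, crosses the gate, and retraces its steps on the other side. We count a surcharge of $2^\gamma\varepsilon h$ at the portal.

For each direction, the sequence $v=v_0,v_1,\dots$ of next passages of smaller class does not depend on $a$. The step from $v_i$ to $v_{i+1}$ has some length $\varepsilon d_i$ and is used only if $d_i\le\ell$. By (1), its expected toll is $O(\varepsilon)\delta_{v_i}$. The classes strictly decrease, so $\sum_i\delta_{v_i}\le4\delta_v$.

The visit to the portal and the surcharge add at most $3\cdot2^\gamma\varepsilon h\le6\delta_v\varepsilon h$. So the expected additional toll at $v$ is $O(\varepsilon)\delta_v$, and it is paid by $x_v$ units of flow. By (6), there is a value of $a$ for which installation costs, tolls, and surcharges total $(1+O(\varepsilon))\mathrm{OPT}$.

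*Labels.* Run Dijkstra's algorithm from the sink. A cable adds its toll to the current price, and an open gate rounds the price up to a term of its sequence. Both operations are monotone and never lower a price, so the algorithm finds for each node the least price over all walks. Close the gates that are not reached. For every other open gate, let the owner be the copy settled first, and let the price be the rounded price of that copy.

Rounding changes a price $\pi$ to at most $(1+\eta)\pi$, plus the surcharge if the gate is at a portal. Each route above uses $O(nL^2)$ gates, so the factors $1+\eta$ multiply to $1+O(\varepsilon)$. Paths in the Dijkstra tree have $O(\kappa L^2)$ nodes, so all prices lie in the permitted range.

Consider two neighboring open portals of a block, one of them with price $P_i$. Cables join them on both sides, so a copy of the other portal has price at most $P_i+2^\gamma\varepsilon h\le P_{i+1}$. By symmetry, their indices differ by at most one. The labels are thus well-aligned.

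Finally, the Dijkstra tree restricted to a unit square is one of the forests that the DP tries. The values of these forests sum to at most $(1+O(\varepsilon))\mathrm{OPT}$. ∎

Lemmas 9, 10 and 11 give the following result.

**Theorem 12.** *There is a deterministic PTAS for the Euclidean buy-at-bulk problem with one sink, arbitrary demands, and any nondecreasing concave cost function that can be evaluated in polynomial time.*

## 4 Branched transport

In branched transport, $f(x)=x^\alpha$ for a fixed rational $\alpha\in(0,1]$. The terminals have arbitrary rational supplies $b(p)$ that sum to zero. Since $f$ is homogeneous, we can scale the supplies to integers. Since $f$ is concave, forests suffice, and their flows are sums of supplies. So restricting to integer flows loses nothing.

**Theorem 13.** *For every fixed rational $\alpha\in(0,1]$, branched transport in the plane admits a deterministic PTAS.*

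*Proof.* By Lemma 9, we may assume that the coordinates are integers in $[0,R]$. Put
$$B=\max_p|b(p)|,\qquad \theta=\Bigl(\frac{\varepsilon}{2nR}\Bigr)^{1/\alpha},\qquad q=\lceil\theta B\rceil .$$
Fix one terminal. From every other terminal $p$, send $b(p)\bmod q$ units directly to it. By (5), this costs at most
$$n\cdot2R\cdot(\theta B)^\alpha=\varepsilon B^\alpha\le\varepsilon\,\mathrm{OPT}.$$
The remaining supplies are multiples of $q$. Their optimum is at most $(1+\varepsilon)\mathrm{OPT}$, since we can add the reversed links to any solution of the original instance. After dividing them by $q$, the total supply is $O(n/\theta)=(n/\varepsilon)^{O(1/(\alpha\varepsilon))}$. Theorem 6 now applies in polynomial time. ∎

## References

- [AA97] B. Awerbuch and Y. Azar. Buy-at-bulk network design. *FOCS*, 1997.
- [Aro98] S. Arora. Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. *J. ACM* 45(5), 1998.
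- [ARR98] S. Arora, P. Raghavan, and S. Rao. Approximation schemes for Euclidean $k$-medians and related problems. *STOC*, 1998.
- [BCM09] M. Bernot, V. Caselles, and J.-M. Morel. *Optimal Transportation Networks: Models and Theory*. Springer, 2009.
- [CCG+11] A. Czumaj, J. Czyzowicz, L. Gąsieniec, J. Jansson, A. Lingas, and P. Żyliński. Approximation algorithms for buy-at-bulk geometric network design. *Int. J. Found. Comput. Sci.* 22(8), 2011. Preliminary version in *WADS*, 2009.
-​ [Cha98] T. M. Chan. Approximate nearest neighbor queries revisited. *Discrete Comput. Geom.* 20, 1998.
- [FGM+26] Z. Friggstad, F. Grandoni, R. Mousavi, K. Ren, and M. R. Salavatipour. A PTAS for Euclidean capacitated vehicle routing. arXiv:2611.19018, 2026.
- [GE05] A. Goel and D. Estrin. Simultaneous optimization for concave costs: single sink aggregation or single source buy-at-bulk. *Algorithmica* 43, 2005.
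- [GGJ77] M. R. Garey, R. L. Graham, and D. S. Johnson. The complexity of computing Steiner minimal trees. *SIAM J. Appl. Math.* 32(4), 1977.
- [Gil67] E. N. Gilbert. Minimum cost communication networks. *Bell System Technical Journal* 46(9), 1967.
- [GMM09] S. Guha, A. Meyerson, and K. Munagala. A constant factor approximation for the single sink edge installation problem. *SIAM J. Comput.* 38(6), 2009.
- [GR10] F. Grandoni and T. Rothvoß. Network design via core detouring for problems without a core. *ICALP*, 2010.
- [HM85] D. S. Hochbaum and W. Maass. Approximation schemes for covering and packing problems in image processing and VLSI. *J. ACM* 32(1), 1985.
- [KNW25] S. Kisfaludi-Bak, J. Nederlof, and K. Węgrzycki. A Gap-ETH-tight approximation scheme for Euclidean TSP. *J. ACM* 72(6), 2025.
- [KSW21] A. Khan, A. Subramanian, and A. Wiese. A PTAS for the horizontal rectangle stabbing problem. arXiv:2111.05197, 2021.
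- [LFH22] P. Lippmann, E. Fita Sanmartín, and F. A. Hamprecht. Theory and approximate solvers for branched optimal transport with multiple sources. *NeurIPS*, 2022.
- [Mat95] P. Mattila. *Geometry of Sets and Measures in Euclidean Spaces*. Cambridge University Press, 1995.
- [Mit99] J. S. B. Mitchell. Guillotine subdivisions approximate polygonal subdivisions: A simple polynomial-time approximation scheme for geometric TSP, $k$-MST, and related problems. *SIAM J. Comput.* 28(4), 1999.
- [SCRS01] F. S. Salman, J. Cheriyan, R. Ravi, and S. Subramanian. Approximating the single-sink link-installation problem in network design. *SIAM J. Optim.* 11(3), 2001.
- [Xia03] Q. Xia. Optimal paths related to transport problems. *Commun. Contemp. Math.* 5(2), 2003.
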